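\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}

\title{Synchronization of finite codes\\ in terms of the longest codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the length of the shortest synchronizing pairs of a finite code whose codewords have length at most $k$. Carpi and D'Alessandro derived the bound $O(k^2)$ for complete codes from Restivo's conjecture. That conjecture is false, and the bound has so far been established only for maximal prefix codes. We prove the bound $5k^2$ for all complete codes, over any alphabet. We obtain the same bound for incomplete codes with finite deciphering delay, which include all prefix codes. Both results are optimal up to a constant factor. For arbitrary finite codes we prove the bound $6k^3$, the first one polynomial in $k$. The proofs carry the collecting and induced automata, which were developed for partial DFAs, over to the nondeterministic decoder of a code.
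\end{abstract}

\section{Introduction}

A system that has lost track of its own state can often recover it from a suitable piece of input. How long this piece must be is the central quantitative question about synchronization. For complete DFAs with $n$ states, the \v{C}ern\'y conjecture predicts the answer $(n-1)^2$; see the survey \cite{Volkov}.

In this paper, we consider the same question for finite variable-length codes. We measure a code by the length of its longest codeword, which can be exponentially smaller than the size of its decoder.

\subsection{Synchronizing codes}

A set $X\subseteq\Sigma^+$ is a \emph{code} if each word of $X^*$ has exactly one factorization into elements of $X$. A pair $(u,v)\in X^*\times X^*$ is \emph{synchronizing} if, for all $s,t\in\Sigma^*$,
\[
suvt\in X^*\quad\Longrightarrow\quad su\in X^*\ \text{ and }\ vt\in X^*.
\]
Thus a receiver who sees $uv$ can cut the message between $u$ and $v$ without looking at anything else. A code having such a pair is \emph{synchronizing}, and $\st(X)$ denotes the least possible value of $|uv|$.

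A code is \emph{complete} if every word over $\Sigma$ is a factor of a word of $X^*$. For finite codes, this is the same as being maximal under inclusion \cite{BPR}. A code is \emph{prefix} if no codeword is a proper prefix of another. Complete codes need not be prefix, nor reversals of prefix codes.

\subsection{Bounds from automata}

The star of a finite code is recognized by a strongly connected unambiguous automaton whose number of states $n$ is at most the total length of the codewords. General results on such automata give $\st(X)=O(n^3)$ for complete codes \cite{Carpi} and $\st(X)=O(n^5)$ for all codes \cite{Ryzhikov}.

More is known for prefix codes, whose automata are deterministic. The bound $O(n\log^3 n)$ was proved for maximal prefix codes by Berlinkov and Szyku\l a \cite{BS}. Berlinkov, Ferens, Ryzhikov, and Szyku\l a \cite{BFRS} extended it to all finite prefix codes. They did so with a set of tools that reduce strongly connected partial DFAs to complete ones, and they pointed to unambiguous automata as the next target for these tools.

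\subsection{Bounds in terms of the longest codeword}

Let $k$ be the length of a longest codeword. Already over two letters $n$ can be exponential in $k$, and over large alphabets it is not bounded in terms of $k$ at all.

Carpi and D'Alessandro \cite{CD} raised the problem of bounding $\st(X)$ as a function of $k$. They noted a lower bound of $(k-1)^2$. They also proved that $\st(X)=O(k^2)$ for all complete synchronizing codes, provided that Restivo's conjecture \cite{Restivo} holds. This conjecture asserts that every incomplete finite set of words has an uncompletable word of length $O(k^2)$. Mika and Szyku\l a \cite{MS} refuted it with an exponential lower bound, which left the problem for codes open.

Two recent papers are the closest to ours. Chandelkar and Chadha \cite{CC} proved Restivo's quadratic bound for sets that are codes. This does not restore the argument of \cite{CD}, whose reduction passes through arbitrary finite sets. Chadha \cite{Chadha} then proved a quadratic bound on the length of reset words of finite maximal prefix codes. Beyond these codes and their reversals, we know of no earlier bound on $\st(X)$ that is polynomial in $k$.

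\subsection{Our contribution and organization of the paper}

We settle the problem of Carpi and D'Alessandro for complete codes: every finite complete synchronizing code satisfies $\st(X)\le 5k^2$ (Theorem~\ref{thm:complete}). We then remove the completeness assumption. The bound $5k^2$ remains true for codes with finite deciphering delay, and hence for all prefix and all suffix codes (Theorem~\ref{thm:delay}). Every finite synchronizing code satisfies $\st(X)\le 6k^3$ (Theorem~\ref{thm:general}). We do not reach a quadratic bound for incomplete codes that have infinite delay in both directions.

We follow the strategy of \cite{BFRS}: collect the states into a small set, pass to an automaton induced on this set by short words, and treat undefined transitions through inseparability classes. Two obstacles arise.

First, the induced letters must have length $O(k)$, whereas the usual dimension argument gives $O(n)$. Lemma~\ref{lem:witness} deals with this.

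Second, the collecting letter of \cite{BFRS} is an artificial letter, and its later elimination relies on determinism. Our main new tool is a genuine word that can play its role for every finite code. This \emph{collecting word} is a prefix of the lexicographically greatest infinite word that the decoder can read. It confines all computations to a single cycle (Lemma~\ref{lem:collect}).

On this cycle we average over rotations, as in the method for one-cluster automata \cite{BBP}. The cycle of a codeword that is a power of a letter is also used in \cite{CC}, and enlarging preimages is the method of \cite{Chadha}. Joining a maximal column to a maximal row is the standard approach to unambiguous automata \cite{Carpi,KM}. In the incomplete case the sizes of rows cannot be made to grow, and we increase their relative sizes instead (Lemma~\ref{lem:step}).

The upper bounds are proved in Section~\ref{sec:upper}, using no external results on synchronization. Lower bounds are discussed in Section~\ref{sec:lower}.

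\section{Preliminaries}

Throughout, $X\subseteq\Sigma^+$ is a finite non-empty code and $k$ is the length of its longest word.

The \emph{literal automaton} of $X$ has as its set of states $Q$ the set of proper prefixes of codewords. The empty word $\varepsilon$ is the \emph{root}. For $q\in Q$ and $a\in\Sigma$, there is a transition $q\xrightarrow{a}qa$ if $qa\in Q$, and a transition $q\xrightarrow{a}\varepsilon$ if $qa\in X$. Both may be present when $X$ is not prefix.

The automaton is strongly connected, and the word $q$ leads from the root to the state $q$. In particular, every finite path extends to an infinite one. A path visits the root at one of the times $0,\dots,k-1$, unless it ends earlier. Between two consecutive visits it reads a codeword.

Paths from the root to the root correspond bijectively to factorizations of their labels into codewords. Hence the automaton is \emph{unambiguous}: two paths with the same label and the same endpoints coincide. Let $M(w)$ be the $Q\times Q$ matrix that counts the paths labeled $w$. Then $M(w)$ is a $0$--$1$ matrix and $M(vw)=M(v)M(w)$. The code is complete if and only if $M(w)\ne0$ for all $w$.

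Every path extends to a path from the root to the root. By unambiguity, it follows that
\begin{equation}\label{eq:pair}
\text{$(u,v)\in X^*\times X^*$ is synchronizing}\iff\text{every path labeled $uv$ is at the root after $u$.}
\end{equation}

A non-empty word is \emph{primitive} if it is not a power of a shorter word. A primitive word $z$ occurs in $z^\infty=zzz\cdots$ only at positions divisible by $|z|$.

We write $\one$ for the all-ones column vector and $\chi_S$ for the characteristic column vector of a set $S$. The \emph{weight} $\|T\|$ of a $0$--$1$ matrix or vector $T$ is its number of ones.

\section{Upper bounds}\label{sec:upper}

\subsection{Short witnesses}

We first show that linear tests in the literal automaton need only words of length $O(k)$. The proof is a variant of Euclid's algorithm, in the spirit of Cohn's weak algorithm for noncommutative polynomials \cite{Cohn}. The lemma should be compared with the techniques of \cite{CC,Chadha}, and we claim no priority for the case of maximal prefix codes.

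\begin{lemma}\label{lem:witness}
Let $\alpha$ be a real row vector and $\beta$ a real column vector, both indexed by $Q$. If $\alpha M(y)\beta\neq0$ for some word $y$, then this holds for some $y$ with $|y|\le 2k-1$.
\end{lemma}
\begin{proof}
For a column vector $\xi$, let $\ord\xi$ be the least length of a word $y$ with $\alpha M(y)\xi\ne0$, or $\infty$ if there is none. For $\xi\ne0$, let $\deg\xi$ be the greatest length of a state $q$ with $\xi(q)\ne0$, so $0\le\deg\xi\le k-1$. We use three facts.
\begin{enumerate}
\item[(i)] If $1\le\ord\xi<\infty$, then $\ord M(a)\xi=\ord\xi-1$ for some letter $a$, namely the last letter of a shortest witness.
\item[(ii)] If $\ord\eta>\ord\xi$, then subtracting a multiple of $\eta$ from $\xi$ does not change the order of $\xi$.
\item[(iii)] If $\xi(\varepsilon)=0$ and $M(a)\xi\ne0$, then $\deg M(a)\xi\le\deg\xi-1$. Indeed, $(M(a)\xi)(q)$ then equals $\xi(qa)$ if $qa\in Q$, and $0$ otherwise.
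\end{enumerate}

Let $m=\ord\beta$. For $0\le t\le m$, let $d_t$ be the least degree of a vector of order exactly $t$; such vectors exist by (i). Let $e_t$ be the least degree of a vector $\eta$ with $\eta(\varepsilon)\ne0$ and $\ord\eta>t$, and put $e_t=k$ if there is no such vector. We claim that
\begin{equation}\label{eq:euclid}
d_{t-1}+e_{t-1}\le d_t+e_t-1\qquad(1\le t\le m).
\end{equation}
Clearly $e_{t-1}\le e_t$. Take $\xi$ of order $t$ and degree $d_t$. If $\xi(\varepsilon)=0$, then $d_{t-1}\le d_t-1$ by (i) and (iii), and \eqref{eq:euclid} follows.

Suppose that $\xi(\varepsilon)\ne0$. Then $e_{t-1}\le\min(d_t,e_t)$, so it suffices to show that $d_{t-1}\le\max(d_t,e_t)-1$. This is trivial if $e_t=k$. Otherwise, take a vector $\eta$ attaining $e_t$, and subtract from $\xi$ the multiple of $\eta$ that cancels the entry at the root. By (ii), the result has order $t$, and its degree is at most $\max(d_t,e_t)$. Now (i) and (iii) give the required inequality.

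Summing \eqref{eq:euclid} over $t$ yields $m\le d_m+e_m\le 2k-1$.
\end{proof}

\subsection{Collecting word}

Fix a linear order on $\Sigma$. We compare words of equal length, finite or infinite, lexicographically. Let $\omega$ be the greatest label of an infinite path starting at the root, and let $\Omega$ be the greatest label of an infinite path starting anywhere. Both exist by compactness.

A path labeled $\omega$ returns to the root after reading some codeword $x$. By maximality, the rest of its label is again $\omega$. Thus $\omega=x^\infty$. Write
\[
x=z^r\quad\text{with $z$ primitive},\qquad p=|z|,\qquad\text{so that } rp\le k.
\]
No other power of $z$ is a codeword, since two distinct codewords cannot commute. In the same way, $\Omega=uz^\infty$ for some word $u$ with $|u|\le k-1$.

For $0\le i<r$, let $c_i$ be the state $z^i$, and read the indices in $\Z_r$. Let $C=\{c_i\mid i\in\Z_r\}$. The state $c_0$ is the root, and there is a path labeled $z$ from $c_i$ to $c_{i+1}$.

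\begin{definition}[Collecting word]
The \emph{collecting word} $\gamma$ is the shortest word in $uz^*$ of length at least $k-1$. The \emph{confirming word} $\lambda$ is the shortest word in $z^*$ of length at least $k-1+p$.
\end{definition}

For $0\le j<r$, we have
\begin{equation}\label{eq:lengths}
|\gamma|\le k-2+p,\qquad|\lambda|\le k-2+2p,\qquad|z^j|\le k-p.
\end{equation}

For example, let $X=\{ab,ba\}$ with $a<b$. Then $x=z=ba$ and $C=\{\varepsilon\}$. Powers of $z$ alone do not lead into $C$, because they can also be parsed with the codeword $ab$. Here $\Omega=b(ba)^\infty$, and the collecting word $\gamma=b$ excludes the second parsing.

\begin{lemma}\label{lem:collect}
Let $j\ge0$.
\begin{enumerate}
\item[(a)] Every path labeled $\gamma z^j\lambda$ is in $C$ after reading $\gamma z^j$.
\item[(b)] Every path from $c_i$ labeled $z^j\lambda$ is in $c_{i+j}$ after reading $z^j$.
\end{enumerate}
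\end{lemma}
\begin{proof}
In case (b), take $0\le i<r$ and extend the path backwards by the path labeled $z^i$ from the root to $c_i$. Now the label is a prefix of $\Omega$ in case (a). In case (b), the path starts at the root and its label is a prefix of $\omega$. In both cases, no path of the same length from the same starting state has a greater label.

Suppose that the path is at the root after reading $v$, and that $w$ remains to be read. Let $w'$ be the prefix of $\omega$ of length $|w|$. Then $w\le w'$ by the definition of $\omega$. On the other hand, $vw'$ labels a path from the same starting state, so $w'\le w$. Therefore, \emph{after each visit to the root, the remaining label is a prefix of $z^\infty$.}

Let $\tau$ be the time at which the final factor $\lambda$ begins. Consider a visit to the root at a time $t\le\tau+k-1$. The remaining label has length at least $p$, so it ends with $z$. It is a prefix of $z^\infty$ and $z$ is primitive, so its length is divisible by $p$. Hence $t\equiv\tau\pmod p$. Consequently, the codeword read between two consecutive visits of this kind is a power of $z$, and so it equals $x$.

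There is a visit at some time $t\le\tau$: in case (a) because $\tau\ge k-1$, and in case (b) at time $0$. Take the last one. If $t=\tau$, the state at time $\tau$ is $c_0$. Otherwise, the next visit occurs by time $t+k\le\tau+k-1$. The state at time $\tau$ is then a proper prefix of $x$ of length divisible by $p$, so it belongs to $C$.

In case (b), all codewords read up to time $\tau=(i+j)p$ equal $x$, so this state is $c_{i+j}$.
\end{proof}

Applying (a) to a path labeled $\Omega$, we see that some path labeled $\gamma$ ends in $C$. We fix such a path and denote its starting state by $q_0$. The word $q_0\gamma$ then labels a path from the root to $C$.

\subsection{Induced monoid}

We now restrict the automaton to $C$. This is the counterpart of the induced automaton of \cite{BFRS,BS}.

\begin{definition}[Induced monoid]
Let $\W=z^*\cup\lambda\Sigma^*\gamma z^*$. For $w\in\W$, let $T(w)$ be the $\Z_r\times\Z_r$ matrix with entries $T(w)[i,j]=M(w)[c_i,c_j]$. The \emph{induced monoid} is $\M=\{T(w)\mid w\in\W\}$.
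\end{definition}

Since $\lambda$ commutes with $z$, the set $\W$ is a submonoid of $\Sigma^*$. Let $R$ be the permutation matrix of the rotation $i\mapsto i+1$ of $\Z_r$.

\begin{lemma}\label{lem:morphism}
Let $v,w\in\W$. Every path labeled $\gamma vw\lambda$ is in $C$ after reading $\gamma v$. Moreover, $T(vw)=T(v)T(w)$ and $T(z)=R$.
\end{lemma}
\begin{proof}
The word $w\lambda$ begins with $\lambda$, and $\gamma v$ ends with a word of $\gamma z^*$. So the first claim follows from Lemma~\ref{lem:collect}(a).

Consider a path from $C$ to $C$ labeled $vw$, and extend it by a path labeled $\lambda$. It is in $C$ after reading $v$. This follows from Lemma~\ref{lem:collect}(b) if $v\in z^*$, and from Lemma~\ref{lem:collect}(a) otherwise. Thus $T(vw)=T(v)T(w)$. The equality $T(z)=R$ follows from Lemma~\ref{lem:collect}(b) by the same extension.
\end{proof}

Hence $\M$ is a monoid of $0$--$1$ matrices containing $R$. Each of its elements is either a power of $R$ or has the form $T(\lambda y\gamma)R^j$. We will repeatedly use the identity
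\begin{equation}\label{eq:average}
\sum_{j\in\Z_r}R^j=\one\one^{\mathsf T}.
\end{equation}

The next count is related to the classical link between maximal codes and factorizations of cyclic groups \cite[Chapter~12]{BPR}.

\begin{lemma}\label{lem:weight}
Every $T\in\M$ has $\|T\|\le r$. If $X$ is complete, then every $T\in\M$ has $\|T\|=r$.
\end{lemma}
\begin{proof}
By \eqref{eq:average}, $\sum_j\|TR^jT\|=\|T\|^2$. If $T$ has the greatest weight in $\M$, this gives $\|T\|^2\le r\|T\|$, so $\|T\|\le r$.

If $X$ is complete, then for each $w\in\W$ there is a path labeled $\gamma w\lambda$. By Lemma~\ref{lem:morphism}, it is in $C$ both before and after $w$, so $T(w)\ne0$. For $T$ of the least weight we have $\|T\|^2\ge r\|T\|>0$, so $\|T\|\ge r$.
\end{proof}

The following two lemmas transfer synchronization from $X$ to $\M$ and back.

\begin{lemma}\label{lem:rankone}
If $X$ is synchronizing, then for all $i,i'\in\Z_r$ there is a word $w\in\lambda\Sigma^*\gamma z^*$ such that $T(w)$ has rank one and $T(w)[i,i']=1$.
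\end{lemma}
\begin{proof}
Let $(u_1,u_2)$ be a synchronizing pair. By \eqref{eq:pair}, the matrix $M(u_1u_2)$ has rank one. Choose $j$ such that $\lambda z^j\in x^*$. The word $w=\lambda z^ju_1u_2q_0\gamma$ labels a path from $c_0$ to $C$. So $T(w)$ is a non-zero submatrix of a matrix of rank one. Multiplying $w$ by powers of $z$ on both sides moves a non-zero entry to the position $[i,i']$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $v,w\in\W$. Suppose that column $i$ of $T(v)$ and row $i$ of $T(w)$ are both non-zero for $i=0$, and for no other $i$. Then $X$ is synchronizing and
\[
\st(X)\le|v|+|w|+5k-5+p.
\]
\end{lemma}
\begin{proof}
Choose $i$ with $T(v)[i,0]=1$, and $0\le j<r$ such that $q_0\gamma z^j$ labels a path from the root to $c_i$. Then $u_1=q_0\gamma z^jv\in X^*$. Since row $0$ of $T(w)$ is non-zero, we also have $u_2=w\lambda z^{j'}\in X^*$ for some $0\le j'<r$.

By Lemma~\ref{lem:morphism}, every path labeled $u_1u_2$ is in $C$ before $v$, between $v$ and $w$, and after $w$. By the assumption, the second of these three states is the root. So $(u_1,u_2)$ is synchronizing by \eqref{eq:pair}. The bound follows from $|q_0|\le k-1$ and \eqref{eq:lengths}.
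\end{proof}

If $r=1$, the lemma applies with $v=w=\varepsilon$. Since $x$ is a codeword that maximizes $x^\infty$, we obtain the following.

\begin{corollary}
Suppose that, for some order on $\Sigma$, the codeword $x$ with the greatest $x^\infty$ is primitive. Then $X$ is synchronizing and $\st(X)<6k$.
\end{corollary}

\subsection{Saturation}

\begin{definition}[Saturation]
The \emph{row share} of a non-zero $T\in\M$ is the weight of its row $0$ divided by $\|T\|$. We call $T$ \emph{row-saturated} if its row share is positive and every non-zero product $TT'$ with $T'\in\M$ has the same row share as $T$. The \emph{column share} and \emph{column-saturated} matrices are defined symmetrically, using column $0$ and the products $T'T$.
\end{definition}

Let
\[
L=5k-5+2p.
\]
By \eqref{eq:lengths}, the words $z^j\lambda y\gamma$ and $\lambda y\gamma z^j$ have length at most $L$ whenever $0\le j<r$ and $|y|\le 2k-1$.

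\begin{lemma}\label{lem:step}
If $T\in\M$ has a positive row share and is not row-saturated, then there is $w\in\W$ with $|w|\le L$ such that $T\,T(w)$ is non-zero and has a greater row share. The same holds for columns, with the product $T(w)\,T$.
\end{lemma}
\begin{proof}
Let $\rho$ be row $0$ of $T$, let $s$ be the row share of $T$, and put $\xi=\rho-s\one^{\mathsf T}T$. For $T'\in\M$,
\[
\xi T'\one=\|\rho T'\|-s\|TT'\|.
\]
In particular, $\xi\one=0$. It suffices to make this quantity positive for some $T'=T(w)$ with $|w|\le L$.

Since $T$ is not row-saturated, $\xi T'\one\ne0$ for some $T'\in\M$. As $R\one=\one$, the matrix $T'$ is not a power of $R$, and we may assume that $T'=T(\lambda y\gamma)$. As a function of $y$, the value $\xi T(\lambda y\gamma)\one$ has the form $\alpha M(y)\beta$. So by Lemma~\ref{lem:witness} we may also assume that $|y|\le 2k-1$. By \eqref{eq:average},
\[
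\sum_{j\in\Z_r}\xi R^jT(\lambda y\gamma)\one=(\xi\one)\,\|T(\lambda y\gamma)\|=0.
\]
The term with $j=0$ is non-zero, so some term is positive. We take $w=z^j\lambda y\gamma$ for this $j$.

For columns, let $\kappa$ be column $0$ of $T$, let $s$ be the column share, and put $\xi=\kappa-sT\one$. Then $\one^{\mathsf T}\xi=0$, and $\one^{\mathsf T}T(\lambda y\gamma)R^j\xi\ne0$ for some $y$ and $j$. Keeping $j$ fixed, we shorten $y$ by Lemma~\ref{lem:witness}. For the new $y$, the sum of these values over all $j$ is zero by \eqref{eq:average}. Hence one of them is positive, and we take the corresponding word $w=\lambda y\gamma z^j$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $X$ be synchronizing. If $T(v)$ is column-saturated and $T(w)$ is row-saturated, then $v$ and $w$ satisfy the assumption of Lemma~\ref{lem:back}.
\end{lemma}
\begin{proof}
Column $0$ of $T(v)$ and row $0$ of $T(w)$ are non-zero by definition. Suppose that $T(v)[i,h]=T(w)[h,i']=1$ for some $h\neq0$.

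By Lemma~\ref{lem:rankone}, there are $E,E'\in\M$ of rank one with $E[0,i]=E'[i',0]=1$. Let $\rho$ be row $0$ of $E$, and let $\kappa$ be column $0$ of $E'$. All non-zero rows of $E$ equal $\rho$, and all non-zero columns of $E'$ equal $\kappa$.

The vector $\rho T(v)$ is positive at $h$, so $ET(v)\ne0$. By saturation, column $0$ of $ET(v)$ is non-zero. Hence $\rho T(v)$ is also positive at $0$. Symmetrically, $T(w)\kappa$ is positive at both $h$ and $0$. Thus $\rho T(v)T(w)\kappa\ge2$. But this number is an entry of the $0$--$1$ matrix $ET(v)T(w)E'$, a contradiction.
\end{proof}

\subsection{Complete codes and arbitrary codes}

The identity matrix $T(\varepsilon)$ has row and column share $1/r$. Starting from it, we apply Lemma~\ref{lem:step} on the right until we reach a row-saturated matrix $T(w)$. Starting from it again, we apply the lemma on the left until we reach a column-saturated matrix $T(v)$. Both processes terminate, because $\M$ is finite. If $X$ is synchronizing and $N$ steps are made in total, then Lemmas~\ref{lem:join} and~\ref{lem:back} give
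\begin{equation}\label{eq:total}
\st(X)\le NL+5k-5+p.
\end{equation}
It remains to bound $N$.

\begin{theorem}\label{thm:complete}
Every finite complete synchronizing code with codewords of length at most $k$ satisfies $\st(X)\le5k^2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:weight}, all matrices in $\M$ have weight $r$. So each step increases the weight of row $0$ or of column $0$, respectively. Let $a$ be the weight of row $0$ of $T(w)$, and let $b$ be the weight of column $0$ of $T(v)$. Then $N\le(a-1)+(b-1)\le ab-1$. Moreover, $ab\le\|T(v)T(w)\|=r$. Hence $N\le r-1$, and \eqref{eq:total} gives
\[
\st(X)\le5r(k-1)+(2r-1)p\le5k(k-1)+2k\le5k^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Every finite synchronizing code with codewords of length at most $k$ satisfies $\st(X)\le6kr^2\le6k^3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:weight}, a positive share is a fraction $a/b$ with $1\le a\le b\le r$. There are at most $1+r(r-1)/2$ such numbers. Each process makes the share strictly increase, so $N\le r(r-1)$. Using \eqref{eq:total} and $rp\le k$, we get
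\[
\st(X)\le5k(r^2-r+1)+2k(r-1)+k=k(5r^2-3r+4)\le6kr^2.\qedhere
\]
\end{proof}

\subsection{Inseparability and deciphering delay}

A code has \emph{finite deciphering delay} if there is an integer $d$ with the following property: whenever $x_1,x_2\in X$, $y\in X^d$, and $x_1y$ is a prefix of a word of $x_2X^*$, we have $x_1=x_2$. Prefix codes are exactly the codes for which $d=0$ works. If the delay is finite, then no infinite word has two factorizations into codewords.

For such codes the induced monoid is deterministic, even if the literal automaton is not. We can therefore use the inseparability equivalence of \cite{BFRS} to return to the complete case.

\begin{theorem}\label{thm:delay}
Let $X$ be a finite synchronizing code with codewords of length at most $k$. If $X$ or its reversal has finite deciphering delay, then $\st(X)\le5k^2$. In particular, this holds for all prefix codes and all suffix codes.
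\end{theorem}
\begin{proof}
Reversal preserves $k$ and $\st(X)$, so assume that $X$ has finite delay. If row $i$ of some $T(w)$ had two ones, then $z^iwz^\infty$ would label two infinite paths from the root. This is impossible, so the matrices in $\M$ are partial maps of $\Z_r$.

Call two elements of $\Z_r$ \emph{inseparable} if each map in $\M$ is defined on both or on neither. A map in $\M$ is either undefined on a whole inseparability class or sends it into a single class. Since $R\in\M$, the classes are the cosets of a subgroup $H$ of $\Z_r$. Let $h=|H|$.

\medskip\noindent\emph{Reaching one class.}
The weight of a map in $\M$ is the size of its domain, which is a multiple of $h$. A positive row share is the reciprocal of this weight. So at most $r/h-1$ applications of Lemma~\ref{lem:step} lead from the identity to a row-saturated matrix $T(v)$.

Every non-zero product $T(v)T'$ has the same weight as $T(v)$. This means that each $T'\in\M$ is defined on all of the image of $T(v)$ or on none of it. So the image lies in one class. Choose $0\le j_0<r$ such that the image of $T(vz^{j_0})$ lies in $H$.

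\medskip\noindent\emph{Synchronizing the class.}
For $w\in\W$, let $S_w=\{i\in H\mid T(w)[i,0]=1\}$. We start with $S_\varepsilon=\{0\}$. Suppose that $S=S_w$ is non-empty and different from $H$, and put
\[
\xi=\chi_S-\frac{|S|}{h}\chi_H.
\]
If $T'\in\M$ sends $H$ into $H$, then $\chi_H^{\mathsf T}T'\xi$ is the number of elements of $H$ sent into $S$, minus $|S|$. For every other $T'\in\M$, this value is $0$.

By Lemma~\ref{lem:rankone}, some $T'=T(\lambda y\gamma)R^j$ of rank one sends $0$ into $S$. It then sends all of $H$ into $S$, so its value is $h-|S|\ne0$. By Lemma~\ref{lem:witness}, we can replace $y$ by a word of length at most $2k-1$ while keeping the value non-zero. Since $\sum_{t\in H}R^t\xi=0$, the values of $T(\lambda y\gamma)R^{j+t}$ over $t\in H$ sum to zero. So one of them is positive. We have found $w'\in\W$ with $|w'|\le L$ and $|S_{w'w}|>|S_w|$.

After at most $h-1$ such steps, we obtain a word $w$ with $S_w=H$.

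\medskip\noindent\emph{Summary.}
The only non-zero column of $T(vz^{j_0}w)$ is column $0$. So Lemma~\ref{lem:back} applies to the words $vz^{j_0}w$ and $\varepsilon$. We made at most $(r/h-1)+(h-1)\le r-1$ steps. Therefore
\[
\st(X)\le(r-1)L+(k-p)+(5k-5+p)=5r(k-1)+2(r-1)p+k\le5k^2.\qedhere
\]
\end{proof}

\subsection{Consequences for automata and algorithms}

Berstel and Perrin \cite{BP} conjectured a quadratic bound on the length of words of minimum rank in unambiguous automata. Our results have the following consequence for words of rank one.

\begin{corollary}
Consider a strongly connected unambiguous automaton with $n$ states in which some state lies on every cycle. If the matrix of some word has rank one, then there is such a word of length at most $6n^3$. If, in addition, no word has the zero matrix, then there is such a word of length at most $5n^2$.
\end{corollary}
\begin{proof}
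The labels of the first-return paths at the distinguished state form a finite code $X$ with $k\le n$. It is complete if no word has the zero matrix. The equivalence \eqref{eq:pair} holds in this automaton too, with the distinguished state as the root.

A word of rank one extends to a word $w\in X^*$ of rank one. If $ww$ labels a path from $q$ to $q'$, then $w$ labels paths from $q$ to the root and from the root to $q'$. By unambiguity, $(w,w)$ is a synchronizing pair. Conversely, if $(u,v)$ is a synchronizing pair, then $uv$ has rank one. Now apply Theorems~\ref{thm:general} and~\ref{thm:complete}.
\end{proof}

The pairs in the three theorems can be found in time polynomial in the total length of the codewords. The word $\omega$ is the greatest $x^\infty$ over $x\in X$, and $\Omega$ is the greatest $s\omega$ over proper suffixes $s$ of codewords. A shortest word $y$ with $\alpha M(y)\beta\ne0$ is found, or shown not to exist, by building a basis of the span of the vectors $M(y)\beta$ in order of increasing $|y|$. Each step of our constructions consists of at most $r$ such searches and a choice of a rotation. The inseparability of two elements is decided by one such search.

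\section{Lower bounds}\label{sec:lower}

Let $\Sigma=\{a,b\}$ and $k\ge3$. The set $X_k=a\Sigma^{k-1}\cup b\Sigma^{k-2}$ is a complete prefix code. Carpi and D'Alessandro \cite[Section~3]{CD} observed that it is synchronizing and that $\st(X_k)\ge(k-1)^2$. So Theorems~\ref{thm:complete} and~\ref{thm:delay} give the right order of growth. A simple substitution shows that incompleteness does not lower this order.

\begin{proposition}
For every $k\ge3$, there is an incomplete synchronizing binary prefix code $Y$ with codewords of length at most $2k$ and $\st(Y)\ge(k-1)^2$.
\end{proposition}
\begin{proof}
Let $\varphi$ be the morphism given by $\varphi(a)=a$ and $\varphi(b)=ba$, and let $Y=\varphi(X_k)$. This is a prefix code, and $bb$ is not a factor of any word of $Y^*$.

In a word of $\varphi(\Sigma^*)$, the images of the letters end exactly at the occurrences of $a$. Hence, if $(u,v)$ is a synchronizing pair of $X_k$ and $x_0\in X_k$, then $(\varphi(x_0u),\varphi(v))$ is a synchronizing pair of $Y$. Conversely, if $(\varphi(u),\varphi(v))$ is a synchronizing pair of $Y$, then $(u,v)$ is one of $X_k$, because $\varphi$ is injective. Thus $\st(Y)\ge\st(X_k)$.
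\end{proof}

The worst-case value of $\st(X)$ is therefore $\Theta(k^2)$ for complete codes, for prefix codes, and for codes with finite deciphering delay. For the class of all finite codes, it lies between $(k-1)^2$ and $6k^3$. The loss in Theorem~\ref{thm:general} comes only from the varying denominators of the shares. We do not know whether it can be avoided.

\end{document}
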